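# Large Yang–Mills fields without symmetry on the extremal Reissner–Nordström black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study SU(2) Yang–Mills fields of finite energy outside an extremal Reissner–Nordström black hole, with no assumption of symmetry, smallness or spatial decay. We prove that every smooth such field converges locally, modulo gauge and along a sequence of times, to a stationary solution. The limit is either static and purely magnetic or an abelian dyon. If the limiting charges are small, in particular if the field stays close to one of the Bizoń–Kahl kinks, then all late-time limits are stationary. The proof combines virial estimates at large scale and at high frequency with a monotonicity formula and a rigidity theorem for fields with Coulomb decay.

## 1. Introduction

### 1.1. Setting

The Yang–Mills equations in four dimensions are conformally invariant. We may therefore divide the extremal Reissner–Nordström metric of mass $M$ by $(1-M/r)^2$. Take $M=1/6$, let $x$ be the tortoise coordinate vanishing at $r=2M$, and put $\rho=r^2/(r-M)$. The exterior region becomes $\mathcal M=\mathbb R_t\times\mathbb R_x\times S^2$, with
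$$g=-dt^2+dx^2+\rho(x)^2d\omega^2,\qquad \rho'^2=1-\frac{2}{3\rho},\qquad \rho''=\frac1{3\rho^2}.\tag{1.1}$$
The function $\rho$ is even, and $\rho=|x|+O(\log|x|)$ at infinity. The horizon is at $x=-\infty$ and the photon sphere is $x=0$.

Let $A$ be an SU(2) connection, with covariant derivative $D$ and curvature $F$. The equation and its conserved energy are
$$D^\mu F_{\mu\nu}=0,\qquad E=\frac12\int_{\{t\}\times\mathbb R\times S^2}|F|^2 .\tag{1.2}$$
Norms are taken with $g_+=g+2dt^2$, and the basis $\tau_k$ of $\mathfrak{su}(2)$ with $[\tau_k,\tau_l]=\epsilon_{klm}\tau_m$ is orthonormal. Smooth data give global smooth solutions, by Chruściel and Shatah [9].

### 1.2. Kinks and other stationary fields

For spherically symmetric, purely magnetic fields, (1.2) reduces to
$$\partial_t^2\phi-\partial_x^2\phi=\rho^{-2}\phi(1-\phi^2).\tag{1.3}$$
Bizoń and Kahl [6] found static solutions $H_n$ with $n$ zeros, the first being the kink $H_1=\rho'$. They expected every finite energy solution of (1.3) to settle down to a static one. Acevedo and Muñoz [1] proved local convergence to $H_1$ for solutions of (1.3) that remain close to it, and constructed the corresponding stable manifold.

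The full system also has the *abelian dyons*
$$F=\big(q\rho^{-2}dt\wedge dx+n\,\mathrm{vol}_{S^2}\big)\tau_3,\qquad q\in\mathbb R,\ n\in\mathbb Z.\tag{1.4}$$
We call a smooth finite energy solution *stationary* if it is gauge equivalent to (1.4) or to a *static magnetic* field, meaning one with $A_t=0$ and $\partial_tA=0$.

### 1.3. Main results

We write $A_n\to A$ if $\mathcal M$ is covered by balls over which, in suitable trivializations, the connection forms converge weakly in $H^1$ and the transition functions converge locally uniformly. Let $A^h$ be the time translate $A(\cdot+h)$. A *late-time limit* of $A$ is a limit of $A^{t_n}$ with $t_n\to\infty$. We will see that every sequence $t_n\to\infty$ has a subsequence that gives such a limit.

**Theorem 1.1.** *Let $A$ be a smooth finite energy solution of (1.2). Let $I_n\subset[0,\infty)$ be any intervals whose lengths tend to infinity. After passing to a subsequence, there are $t_n\in I_n$, $t_n\to\infty$, and a stationary solution $A_*$ such that $A^{t_n}\to A_*$. The curvatures converge strongly in $L^2_{\rm loc}(\{x\ne0\})$.*

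In particular there are no breathers: a smooth finite energy solution that is time-periodic up to gauge is stationary.

Each stationary late-time limit has squared charges
$$p_\pm=\lim_{x\to\pm\infty}\frac12\int_{S^2}\rho^4|F|^2\,d\omega=2\pi(q^2+n_\pm^2),\qquad n_\pm\in\mathbb Z,$$
with $q=0$ in the static magnetic case. They vanish for the kinks.

**Theorem 1.2.** *For every $E_0$ there is $\varepsilon>0$ with the following property. Let $A$ be a smooth solution with $E\le E_0$. Assume one of the following:*

1. *every stationary late-time limit of $A$ has $p_\pm\le\varepsilon$;*
2. *$\displaystyle\limsup_{t\to\infty}\,R\int_{R\le|x|\le2R}|F(t)|^2\le\varepsilon$ for one value of $R\ge1$.*

*Then every late-time limit of $A$ is stationary.*

Condition (2) holds for small energy. Since $|F|=O(|x|^{-3})$ for $H_n$, it also holds for any solution, symmetric or not, that stays sufficiently close in energy to a given $H_n$.

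We do not prove that the limit is unique, or that all limits are stationary when large charges occur. We also do not exclude concentration of energy on the photon sphere.

### 1.4. Main difficulties

*Critical decay.* The energy gives no scale invariant control at large distances. The horizon is degenerate, so this problem arises at both ends. A virial estimate shows that late-time limits have energy $O(1/R)$ beyond distance $R$. By (1.4), this bound is optimal and need not be small.

*Rough limits.* Limits are initially only weak solutions. We show that they are smooth for $x\neq0$ by applying a second virial estimate to the stress tensor of each time frequency. The null structure makes the flux between frequencies small.

*Time-dependent tails.* The tail of a limit could a priori depend on time at every scale. A monotonicity formula lets us select a limit whose tail is uniformly close to a Coulomb field. We then show that any two of its time translates agree to infinite order at infinity.

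*Coulomb terms.* The coefficients in the resulting unique continuation problem are large and scale invariant. We treat them with a covariant Carleman estimate that uses the gaps in the spectrum of the sphere.

### 1.5. Related literature

On Minkowski space, decay follows from conformal identities [14]. On Schwarzschild, spherically symmetric magnetic fields were studied numerically in [7]. Their decay for small energy is proved in [13], and the instability of the static solutions in [15]. Convergence along a sequence of times is the form of soliton resolution obtained in [12] for the energy critical wave equation. Equivariant wave maps on a wormhole are treated in [20]. We know of no published convergence result for large solutions of (1.2) on this background.

Several tools are borrowed. The weights of Section 3 are related to the $r^p$ method [11]. Section 4 uses the null structure of [18], short-time Strichartz estimates as in [5], and a flux computation in the spirit of [10]. The compactness argument of Section 7 follows a scheme familiar from [21]. Stationarity was derived from unique continuation at infinity in [3], using [4]. Spectral gaps enter Carleman estimates in [17], and wave equations are coupled to transport equations in [2].

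**Organization of this paper.** Section 2 contains preliminaries, and Sections 3 and 4 the virial estimates. Sections 5 and 6 prove the theorems, assuming the rigidity statement in Proposition 5.1. That proposition is proved in Sections 7 and 8.

## 2. Preliminaries

*Notation.* We set $P=\rho^{-2}$. A product $X\cdot Y$ denotes a bilinear expression with smooth coefficients. The connection $D$ acts on tensors through the Levi-Civita connection, which preserves both $g$ and $g_+$. The codifferentials of these metrics are $\delta$ and $\delta_+$. Statements about $x>0$ have mirror images for $x<0$.

### 2.1. Conservation laws

Let $T_{\mu\nu}[F]=\langle F_{\mu\alpha},F_\nu{}^\alpha\rangle-\frac14g_{\mu\nu}\langle F_{\alpha\beta},F^{\alpha\beta}\rangle$. With $a=1,2$ labelling an orthonormal frame tangent to the spheres, define
$$k_\pm=\frac12\int_{S^2}\rho^2\sum_a|F_{ta}\pm F_{xa}|^2d\omega,\qquad w=\frac12\int_{S^2}\rho^4\big(|F_{tx}|^2+|F_{12}|^2\big)d\omega,$$
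and write $k_\pm=k\pm j$. The integrals over $S^2$ of $\rho^2T_{tt}$, $\rho^2T_{tx}$, $\rho^2T_{xx}$ and $\rho^2(T_{11}+T_{22})$ are $k+Pw$, $j$, $k-Pw$ and $2Pw$. Since $T$ is divergence free,
$$\partial_t(k+Pw)=\partial_xj,\qquad \partial_tj=\partial_xk-P\partial_xw.\tag{2.1}$$

### 2.2. Local gauges

A *small ball* is a $g_+$-ball centred at $(t,x,\omega)$ with radius at most $r_0(1+|x|)$, where $r_0$ is small. We use time and normal spatial coordinates $y$, rescaled to the unit ball. Up to a constant factor the metric is then $-dt^2+h_{ij}(y)dy^idy^j$, with $h$ nearly Euclidean and uniformly smooth. The equation and the space-time integral of $|F|^2$ are unchanged.

A weak solution on the unit ball is *admissible* if, for a small absolute constant $\varepsilon_*$,
$$\textstyle\sum_\mu\partial_\mu A_\mu=0,\qquad \|A\|_{L^4}+\|\partial A\|_{L^2}+\|F\|_{L^\infty_tL^2_y}\le\varepsilon_* .$$
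By Uhlenbeck's theorem [22], an admissible gauge exists whenever $\|F\|_{L^\infty L^2}$ is small enough.

**Lemma 2.1.** *Admissible connections are bounded in $L^q_{\rm loc}$ for $q<6$. Transition functions between them are locally bounded in $W^{1,5}\subset C^{1/5}$. If $F\in H^s_{\rm loc}$ with $s\ge0$, then $A\in H^{1+s}_{\rm loc}$ and the transition functions are in $H^{2+s}_{\rm loc}$, with corresponding bounds.*

*Proof.* For a cutoff $\chi$, the div-curl system gives
$$\chi A_\nu=\textstyle\sum_\mu\partial_\mu\Delta_{\mathbb R^4}^{-1}(\chi F_{\mu\nu})+\partial\Delta_{\mathbb R^4}^{-1}(A\cdot\chi A+\partial\chi\cdot A).\tag{2.2}$$
The kernels are $O(|(t,y)|^{-3})$, so they lie locally in $L^1_tL^r_y$ for $r<3/2$. Hence the terms containing $F$ and $\partial\chi$ are in $L^q$ for $q<6$. The map $B\mapsto\partial\Delta^{-1}(A\cdot B)$ is a contraction on $L^q$ for $4\le q\le6$, because $\|A\|_{L^4}$ is small. This proves the first assertion.

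Transition functions satisfy $dO=OA'-AO$, which gives the second. Finally, since $A\in L^5$, each application of the fractional Leibniz rule to this equation or to (2.2) gains $1/5$ of a derivative, up to the stated regularity. ∎

### 2.3. A convex weight

Let $\chi_0$ be smooth and nondecreasing, equal to $0$ below $1/2$ and to $1$ above $1$. Given $t_0$ and $x_0>0$, put
$$c_0=\min\Big\{\frac12,\inf_{x\ge x_0/2}\frac{x\rho'}\rho\Big\},\qquad f=x^{1/2}\chi_0\Big(\frac x{x_0}\Big)\Big(1+\frac{c_0^2(t-t_0)^2}{16x^2}\Big)^{-1}.\tag{2.3}$$
The constant $c_0$ is bounded below for $x_0\ge1$. We have $f_x\ge f/(2x)$ and $|f_t|\le c_0f/(4x)$. Therefore, for any vector with orthonormal components $(\xi_t,\xi_x,\xi_\omega)$,
$$f_x\xi_x^2-|f_t\xi_t\xi_x|+\frac{f\rho'}{\rho}|\xi_\omega|^2-\frac{c_0f}{2x}g(\xi,\xi)\ge\frac{c_0f}{4x}|\xi|^2.\tag{2.4}$$

## 3. Virial estimates at large scale

### 3.1. Coulomb decay of the energy

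**Proposition 3.1.** *For a smooth solution of energy $E$ and any $1\le R<R'$,*
$$\limsup_{t\to\infty}\int_R^{R'}(k+Pw)(t,x)\,dx\le CE/R,$$
*where $C$ is an absolute constant.*

*Proof.* By (2.1), every Lipschitz function $\zeta$ satisfies
$$\partial_t\big(\zeta(k_-+Pw)\big)+\partial_x\big(\zeta(k_--Pw)\big)=k_-(\partial_t+\partial_x)\zeta+w(\partial_t-\partial_x)(P\zeta).\tag{3.1}$$
Let $x_*>0$ solve $\rho(x_*)=1$. By (1.1), $\rho'/\rho$ decreases on $[x_*,\infty)$. We may assume $R\ge x_*+1$. For $t\ge0$ and $x\ge x_*$ take
$$\zeta=\min\Big\{1,\ \rho(x)^2\Big/\rho\Big(\frac{t+x+R}2\Big)^2\Big\}.\tag{3.2}$$
The right side of (3.1) is then nonnegative. Indeed, where $\zeta=1$ it equals $-P'w$. Elsewhere $P\zeta$ depends only on $t+x$, and $(\partial_t+\partial_x)\zeta\ge0$ because $\rho'/\rho$ decreases.

Multiply $\zeta$ by a cutoff that rises from $0$ to $1$ on $[x_*,x_*+1]$. After integration in $x$, this produces an error $O(E(t+R)^{-2})$. Put $G(t,R)=\int_R^\infty(k_-+Pw)dx$ and apply (3.1) to $A^{t_0}$. We have $\zeta(0,x)=1$ for $x\ge R$, and $\zeta(t,\cdot)\to0$ locally uniformly as $t\to\infty$. Thus
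$$G(t_0,R)\le CE/R+\liminf_{t\to\infty}G(t,R')$$
for every $t_0$. It follows that $\limsup_{t\to\infty}\int_R^{R'}(k_-+Pw)\le CE/R$.

Time reversal exchanges $k_-$ and $k_+$. The same computation, run backwards from $t_0$ to $0$, gives
$$\int_R^\infty(k_++Pw)(t_0,x)\,dx\le \frac{CE}R+\int_{x_*}^\infty\zeta(t_0,x)(k_++Pw)(0,x)\,dx.$$
The last term tends to zero as $t_0\to\infty$, by dominated convergence. Add the two bounds. ∎

### 3.2. The limit set

Fix $E_0\ge E$ and choose $r_0=r_0(E_0)$ small. By Proposition 3.1, on each fixed small ball, $A^t$ has an admissible gauge for all large $t$. Lemma 2.1 and a diagonal argument show that every sequence $t_n\to\infty$ has a subsequence along which $A^{t_n}$ converges. The nonlinear terms pass to the limit by Rellich's theorem. The limit is thus a weak solution with energy at most $E$, and it has an admissible gauge on every small ball.

Let $\Omega$ be the set of these limits modulo gauge. For $B\in\Omega$, let the *hull* $\mathcal H(B)$ be the set of all limits of time translates of $B$. Weak convergence on bounded sets is metrizable, and transition functions between admissible gauges are precompact. Further diagonal arguments therefore show that $\Omega$ and $\mathcal H(B)\subset\Omega$ are sequentially compact and translation invariant.

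### 3.3. A monotonicity formula

For a smooth solution on $\{x>0\}$ define
$$\mathcal P(t,x)=\frac12\int_{-x}^x\big[x(Pw-k)-\tau j\big](t+\tau,x)\,d\tau .$$

**Lemma 3.2.** *One has*
$$\partial_x\mathcal P=-xk_+(t+x,x)-xk_-(t-x,x)+\frac{2P+xP'}2\int_{-x}^xw(t+\tau,x)\,d\tau.\tag{3.3}$$

*Proof.* Put $J_0=\tau(k+Pw)+xj$ and $J_1=\tau j+x(k-Pw)$. Then (2.1) gives $\partial_\tau J_0-\partial_xJ_1=(2P+xP')w$. Moreover $J_1+J_0=2xk_+$ at $\tau=x$, and $J_1-J_0=2xk_-$ at $\tau=-x$. Now differentiate $\mathcal P=-\frac12\int_{-x}^xJ_1\,d\tau$. ∎

## 4. Virial estimate at high frequency

**Proposition 4.1.** *Every element of $\Omega$ is smooth for $x\ne0$. For all $l\ge0$ and $x_0>0$ it satisfies*
$$|D^lF|\le C(l,x_0,E_0)\,|x|^{-2-l}\qquad\text{for }|x|\ge x_0,\ t\in\mathbb R.\tag{4.1}$$
*If $A^{t_n}$ converges and $t_n\to\infty$, the curvatures converge strongly in $L^2_{\rm loc}(\{x\neq0\})$.*

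In Sections 4.1 and 4.2, $A$ is admissible and $F\in H^s_{\rm loc}$ for some $s\ge0$. Constants may depend on $s$, on local $H^s$ norms of $F$, and on cutoffs and test tensors. A subscript $\lambda\geq1$ denotes a space-time Littlewood–Paley piece, taken after multiplication by a cutoff. We write $\lambda^{a+}$ for $\lambda^{a+\epsilon}$ with arbitrary $\epsilon>0$, and we omit errors $O(\lambda^{-\infty})$.

### 4.1. Strichartz bounds

The Bianchi identity and (1.2) read $\mathcal DF=A\cdot F$, where $\mathcal D=(d,\delta)$. Extend $h$ to $\mathbb R^3$ and let $\Box_0=-\partial_t^2+h^{ij}\partial_i\partial_j$. Differentiating once more gives
$$\|\Box_0F_\lambda\|_{L^pL^2}\lesssim\lambda\|(A\cdot F)_\lambda\|_{L^pL^2}+\lambda^{1-s},\qquad p=1,2.\tag{4.2}$$
We use the local Strichartz estimate for smooth metrics [19]. On a bounded interval $I$, for $1/p+1/q=1/2$ and $q<\infty$, it gives
$$\|v\|_{L^p(I)L^q}\lesssim\|(v,\partial v)\|_{L^\infty L^2}+\|\Box_0v\|_{L^1(I)L^2}.$$
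Taking $q$ large and using Bernstein's inequality, we obtain
$$\|F_\lambda\|_{L^2(I)L^\infty}\lesssim\lambda^{0+}\big(\lambda\|F_\lambda\|_{L^\infty L^2}+\|\Box_0F_\lambda\|_{L^1(I)L^2}\big).\tag{4.3}$$

**Lemma 4.2.** *We have $\|A_\lambda\|_{L^2L^\infty}\lesssim\lambda^{0+}$ and*
$$\|(A\cdot F)_\lambda\|_{L^1L^2}+\|F_\lambda\|_{L^\infty L^2}+\lambda^{-1}\|F_\lambda\|_{L^2L^\infty}+\lambda^{-1/3}\|F_\lambda\|_{L^3}\lesssim\lambda^{-s+}.$$

*Proof.* Suppose $\|F_\lambda\|_{L^2L^\infty}\lesssim\lambda^{1+\beta}$ with $\beta>0$. By Bernstein's inequality this holds for $\beta=1/2$. Since $A\cdot A\in L^r$ for $r<3$, (2.2) gives $\|A_\lambda\|_{L^2L^\infty}\lesssim\lambda^\beta$. Splitting $A$ at frequency $\lambda^{3/2}$ yields
$$\|(A\cdot F)_\lambda\|_{L^2}\lesssim\big(\|A_{\le\lambda^{3/2}}\|_{L^2L^\infty}+\lambda^{3/2}\|A_{>\lambda^{3/2}}\|_{L^2}\big)\|F\|_{L^\infty L^2}\lesssim\lambda^{3\beta/2}.$$
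By (4.2), we can divide time into $O(\lambda^{3\beta/2})$ intervals on which $\|\Box_0F_\lambda\|_{L^1(I)L^2}\le\lambda$. Summing the squares of (4.3) replaces $\beta$ by $\frac34\beta+$. Iteration makes $\beta$ arbitrarily small. This proves the lemma for $s=0$, the $L^3$ bound following by interpolation.

For $s>0$, we bound the low-high and high-high parts of $A\cdot F$ with $A$ in $L^2L^\infty$ and $F$ in $L^2$. The high-low part is bounded by $\|A_\lambda\|_{L^2}\|F_{\lesssim\lambda}\|_{L^2L^\infty}\lesssim\lambda^{-s+}$. This gives the $L^1L^2$ bound. The others follow from (4.2), the energy estimate, (4.3) and interpolation. ∎

In particular $\|\mathcal DF_\lambda\|_{L^2}\lesssim\lambda^{1/2-s+}$, by Bernstein's inequality in time. Denote frequencies by $\Xi=(\tau,\xi)$. The operator $\mathcal D$ is elliptic for $|\xi|\ge2|\tau|$, so
$$\|1_{\{|\xi|\ge4|\tau|\}}\widehat{F_\lambda}\|_{L^2}\lesssim\lambda^{-s-1/2+}.\tag{4.4}$$

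### 4.2. The stress tensor of one time frequency

Fix a real even $\vartheta\in C_c^\infty(\mathbb R\setminus\{0\})$ with $\sum_{\lambda\in2^{\mathbb Z}}\vartheta(\tau/\lambda)^2=1$. Put $u=\vartheta(-i\partial_t/\lambda)(\chi F)$. All test tensors below are smooth and supported in the interior of $\{\chi=1\}$.

**Lemma 4.3.** *There is an absolute constant $c\in(0,\frac15)$ such that the following holds with $\gamma=c/(1+s)$.*

*(a) For every vector field $Y$, $\ |\int T^{\mu\nu}[u]\nabla_\mu Y_\nu|\lesssim\lambda^{-2s-\gamma}$.*

*(b) If a tensor $S$ is nonnegative on null vectors, then $\int T^{\mu\nu}[u]S_{\mu\nu}\ge-C\lambda^{-2s-\gamma}$.*

*(c) Let $u'$ be defined in an overlapping admissible chart of comparable size, with the same unscaled time frequency. Then $\|T[u]-T[u']\|_{L^1}\lesssim\lambda^{-2s-\gamma}$ on compact sets near which both cutoffs equal one.*

*Proof of (c).* A change of spatial coordinates commutes with the multiplier. It remains to estimate its commutator with a transition function $O$. Split $O=O_{lo}+O_{hi}$ at a small multiple of $\lambda$. The commutator with $O_{lo}$ sees only time frequencies of $F$ comparable to $\lambda$. It is $O(\lambda^{-s-1/5})$ in $L^2$, because $O\in C^{1/5}$. The remaining terms are bounded by
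$$\|O_{hi}\|_{L^\infty}\big(\|F_{>\lambda}\|_{L^2}+\|u\|_{L^2}\big)+\|O_{hi}\|_{L^2}\|F_{\le\lambda}\|_{L^\infty}\lesssim\lambda^{-s-1/5}+\lambda^{-2-s+3/2}.$$

*Proof of (b).* Let $\Pi$ be the time multiplier composed with a smooth cutoff to $|\xi|\lesssim\lambda$, equal to one on a sufficiently large ball of that scale. By (4.4), we may replace $u$ by $\Pi(\chi F)$ in (a) and (b), and we do so.

For a null covector $\ell$, let $V_\ell=\ker\mathcal D(\ell)$. Its elements are the forms $v=\ell\wedge a$ with $g(\ell,a)=0$, and for these $T[v]$ is a nonnegative multiple of $\ell\otimes\ell$. If $|\Xi|=|v|=1$, then $|g(\Xi,\Xi)|\lesssim|\mathcal D(\Xi)v|$. So $(\Xi,v)$ lies within $C|\mathcal D(\Xi)v|$ of a pair $(\ell,v')$ with $v'\in V_\ell$. Consequently
$$S_{\mu\nu}T^{\mu\nu}[v]\ge-C|v|\,|\mathcal D(\Xi)v|/|\Xi|\qquad\text{for all }\Xi\neq0\text{ and all }v.\tag{4.5}$$

We now freeze coefficients. Take a real Schwartz function $\zeta$ with compact Fourier support and $\int\zeta^2=1$. Put $\zeta_z=\zeta(\lambda^{1/2}(\cdot-z))$ and insert $1=\lambda^2\int\zeta_z^2\,dz$. Replacing the coefficients by their values at $z$ has relative cost $O(\lambda^{-1/2})$. If $\mathcal D_z$ is the frozen operator, then $\mathcal D_z(\zeta_zu)$ has norm $O(\lambda^{1/2-s+})$ in $L^2(\lambda^2dz;L^2)$. Plancherel's theorem and (4.5) give (b), with error $\lambda^{-2s-1/2+}$.

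*Proof of (a).* We have $Y^\nu\nabla^\mu T_{\mu\nu}[u]=\mathcal N(\mathcal Du,u)$. Here $\mathcal N$ is a linear combination of
$$Y^\nu\langle\nabla^\mu u_{\mu\alpha},u_\nu{}^\alpha\rangle\qquad\text{and}\qquad Y^\nu\langle(du)_{\alpha\nu\beta},u^{\alpha\beta}\rangle .$$
Put $N(B,v,v')=\mathcal N(B\cdot v,v')$, where $B\cdot v$ is the specific product in $\mathcal DF=A\cdot F$. This form has two cancellations.

* $N(B,v,v)=0$. Indeed, the divergence of $T[v]$ can equally be computed with $\nabla+\mathrm{ad}B$.
* $N(B,v,v')=0$ if $v,v'\in V_\ell$ and $g(\ell,B)=0$. Indeed, $[B^\mu,v_{\mu\alpha}]$ is then proportional to $\ell_\alpha$, and $\iota_\ell[B\wedge v]=0$.

The coefficients of $\mathcal D$ do not depend on $t$. Hence $[\mathcal D,\Pi]$ sees only the region in (4.4), and $\|[\mathcal D,\Pi]\chi F\|_{L^2}\lesssim\lambda^{-s-1/2+}$. It remains to sum $\int\mathcal N(\Pi(A_\mu\cdot F_\nu),u)$ over dyadic frequencies $\mu,\nu$. Let $\Lambda$ be a small power of $\lambda$.

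*Step 1: separated frequencies.* For $\mu\le\lambda/\Lambda$, the first cancellation lets us subtract $A_\mu\cdot u$. The resulting commutator contributes at most
$$\lambda^{-1}\mu\,\|A_\mu\|_{L^2L^\infty}\|F_{\sim\lambda}\|_{L^2}\|u\|_{L^\infty L^2}.$$
If $\nu\le\lambda/\Lambda$, then $\mu\sim\lambda$ and we use $\|A_\mu\|_{L^2}\|F_\nu\|_{L^2L^\infty}\|u\|_{L^\infty L^2}$. If $\max(\mu,\nu)\ge\Lambda\lambda$, then $\mu\sim\nu$ and we use $\|A_\mu\|_{L^2}\|F_\nu\|_{L^\infty L^2}\|u\|_{L^2L^\infty}$. By Lemmas 2.1 and 4.2, all these terms add up to $O(\Lambda^{-1}\lambda^{-2s+})$.

*Step 2: reduction of the remaining terms.* Now $\mu,\nu\in[\lambda/\Lambda,\Lambda\lambda]$. For the rest of the proof, $\lessapprox$ allows factors $\Lambda^{C(1+s)}$. We move $\Pi$ onto $u$; the commutator gains $\lambda^{-1}$. Next insert (2.2). Its last term is $O(\mu^{-1+})$ in $L^3$, so it contributes $\lessapprox\lambda^{-2s-1/3}$.

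The rest is a sum of terms $\mu^{-1}\lambda^{-2s}\int N(\iota_{\partial_\alpha}v_1,v_2,v_3)$, where
$$v_1=\mu\partial_\alpha\Delta_{\mathbb R^4}^{-1}F_\mu,\qquad v_2=\lambda^sF_\nu,\qquad v_3=\lambda^s\Pi u .$$
Lemma 4.2 and Bernstein's inequality from $L^1L^2$ to $L^3$ give
$$\|v_i\|_{L^3}\lessapprox\lambda^{1/3},\qquad \lambda^{-1}\|\mathcal Dv_i\|_{L^3}\lessapprox\lambda^{1/3-1/6}.\tag{4.6}$$
By the second cancellation, the integrand vanishes when all three $v_i$ lie in one $V_\ell$.

Freeze coefficients as in (b), now with $\int\zeta^3=1$. The bounds (4.6) persist in $L^3(\lambda^2dz;L^3)$. By Hölder's inequality in $z$, it suffices to treat constant coefficients and the Minkowski metric.

*Step 3: the null gain.* Let $\theta$ be a small angle. Write $v_i=v_i^{far}+\sum_\kappa v_i^\kappa$. The far part has frequencies with $|g(\Xi,\Xi)|\gtrsim\theta^2|\Xi|^2$. The part $v_i^\kappa$ has $|g(\Xi,\Xi)|\lesssim\theta^2|\Xi|^2$, with $\Xi/\tau$ within $O(\theta)$ of a null covector $\ell_\kappa$. The $\ell_\kappa$ are $\theta$-separated.

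By ellipticity and (4.6), terms with a far factor contribute $\lessapprox\theta^{-C}\lambda^{1-1/6}$.

On each dyadic shell, the multiplier defining $v^\kappa$ is a bump adapted to a box with proportions $1:\theta:\theta:\theta^2$. These multipliers have uniformly integrable kernels and bounded overlap. Interpolation between $L^2$ and $L^\infty$ gives $\|v_i^\kappa\|_{\ell^3_\kappa L^3}\lessapprox\lambda^{1/3}$.

If three near frequencies add up to zero, then $|g(\Xi_i,\Xi_j)|\lessapprox\theta^2\lambda^2$. Their three covectors $\ell_\kappa$ are therefore within distance $\lessapprox\theta$ of one of them, say $\ell$. In particular, each index interacts with $\lessapprox1$ others.

Now write $\mathcal D(\ell)=\tau^{-1}\mathcal D(\Xi)+\mathcal D(\ell-\Xi/\tau)$. Together with (4.6), this shows that the distance from $v_i^\kappa$ to $V_\ell$ has $\ell^3L^3$ norm $\lessapprox(\lambda^{-1/6}+\theta)\lambda^{1/3}$. Hölder's inequality gives
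$$\Big|\int N(\iota_{\partial_\alpha}v_1,v_2,v_3)\Big|\lessapprox\lambda\,(\theta+\theta^{-C}\lambda^{-1/6}).$$
Choose $\theta=\lambda^{-c_1}$ and then $\Lambda=\lambda^{c_2/(1+s)}$, with $c_2\ll c_1\ll1$. This proves (a). ∎

### 4.3. End of the proof of Proposition 4.1

Cover $\{x>0\}$ by boundedly overlapping small balls, with centres $(t_i,x_i,\omega_i)$ and radii $r_0x_i$. Let $\theta_i$ be a partition of unity subordinate to the concentric half balls. Suppose that $F$ is bounded in $H^s_{\rm loc}$ in the rescaled charts, uniformly on each set $\{x\ge x_0\}$. This is true for $s=0$. Let $u_i$ be the piece of $F$ with unscaled time frequency $\lambda$ in the $i$-th chart.

Take $Y=f\partial_x$, with $f$ from (2.3). By (2.4), the tensor
$$S=\nabla Y-\frac{c_0f}{2x}\,dt^2$$
is nonnegative on null vectors. Apply Lemma 4.3(a) to $\theta_iY$ and Lemma 4.3(b) to $\theta_iS$, and sum over $i$. Since $\sum\nabla\theta_i=0$, the terms containing $\nabla\theta_i$ cancel up to the errors in (c). With $a_i=x_i^{-1/2}\langle(t_i-t_0)/x_i\rangle^{-2}$ we obtain
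$$\sum_i\int\theta_i\frac fx|u_i|^2\lesssim\sum_{x_i\gtrsim x_0}a_i(\lambda x_i)^{-2s-\gamma}\lesssim x_0^{-1/2}(\lambda x_0)^{-2s-\gamma}\tag{4.7}$$
for $\lambda x_0$ large. All sums converge absolutely, because $\sum a_i<\infty$.

By (4.7) and (4.4), the hypothesis holds with $s+\gamma/3$ in place of $s$. Since $\gamma=c/(1+s)$, iteration reaches every $s$. Lemma 2.1 then gives smoothness and (4.1).

For strong convergence, repeat the argument with $s=0$ for $A^{t_n}$, cutting $Y$ off where $|t-t_0|+x\sim L$. Only finitely many balls are involved, so all of them are admissible for large $n$. Sum over dyadic $\lambda\ge\lambda_0$. As $\sum_\lambda\|u_i\|_{L^2}^2\lesssim1$, the cutoff errors are bounded by a tail of $\sum a_i$. Let $n\to\infty$ and then $L\to\infty$. The upper limit of the local squared $L^2$ norm of the frequencies above $\lambda_0$ is thus $O(\lambda_0^{-\gamma})$. This gives compactness in $L^2_{\rm loc}$. ∎

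## 5. Proof of Theorem 1.1

Let $\mathcal K$ be the class of smooth solutions on $\{x>0\}$ that satisfy (4.1). For $A\in\mathcal K$, the function $\mathcal P$ is bounded on $x\ge1$, and $|\partial_t\mathcal P|\lesssim1/x$. The last term of (3.3) is $O(x^{-2}\log(2+x))$. Hence $\mathcal P(t,x)+Cx^{-1/2}$ is nonincreasing for $x\geq1$, and
$$p_+(A):=\lim_{x\to\infty}\mathcal P(t,x)=\inf_{x\ge1}\big(\mathcal P(t,x)+Cx^{-1/2}\big)$$
does not depend on $t$. For stationary fields this agrees with the definition in Section 1.3, by Lemma 7.1 below.

By Proposition 4.1, convergence in $\Omega$ is smooth on $x>0$. So $p_+$ is an infimum of continuous functions on $\Omega$, and is upper semicontinuous. Moreover, for $B\in\Omega$,
$$p_+(B)\le\liminf_{x\to\infty}\inf_t\mathcal P\le\limsup_{x\to\infty}\sup_t\mathcal P\le\max_{\mathcal H(B)}p_+.\tag{5.1}$$
To see the last inequality, suppose $\mathcal P(t_n,x_n)\ge p$ with $x_n\to\infty$. By monotonicity, any limit of $B^{t_n}$ has $p_+\ge p$.

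**Proposition 5.1.** *For each $p\in\mathbb R$ there is $\varepsilon_1=\varepsilon_1(p,E_0)>0$ with the following property. If $A\in\mathcal K$ satisfies*
$$\limsup_{x\to\infty}\sup_t|\mathcal P(t,x)-p|\le\varepsilon_1,\tag{5.2}$$
*then, in some gauge on $\{x>0\}$, we have $\partial_tA=0$ and $A_t=O(1/x)$ at infinity.*

The next lemma joins the two sides of the photon sphere.

**Lemma 5.2.** *If $A\in\Omega$ satisfies the conclusion of Proposition 5.1 on both $\{x>0\}$ and $\{x<0\}$, then $A$ is stationary.*

*Proof.* The components $A_t$ in the two gauges define sections $\Phi_\pm$ of the adjoint bundle, which we denote jointly by $\Phi$. For $x\ne0$,
$$\iota_{\partial_t}F=-D\Phi,\qquad D_tF=[\Phi,F].\tag{5.3}$$
Since $|d|\Phi||\le|F|$, we have $\Phi\in L^\infty_tL^6_{\rm loc}$ up to $\Gamma=\{x=0\}$. The second equation in (5.3) holds across $\Gamma$ in distributions, because $\partial_t$ is tangent to $\Gamma$. In an admissible gauge we thus get the elliptic system
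$$(d+\delta_+)F=A\cdot F+\Phi\cdot F,$$
with coefficients in $L^5$. Elliptic iteration gives $F\in L^r_{\rm loc}$ for all $r<\infty$. Then $A$ and $\Phi$ are locally bounded, so $F\in W^{1,r}$ and $A\in W^{2,r}$. In particular $\Phi_\pm$ are $C^1$ up to $\Gamma$.

By (5.3), the jump $c=\Phi_+-\Phi_-$ is parallel along $\Gamma$, and $[c,F]=0$ on $\Gamma$.

*Case $c=0$.* Gauss' law shows that $|\Phi|^2$ is subharmonic on each time slice. It tends to zero at both ends, so $\Phi=0$. Hence $\iota_{\partial_t}F=0$. The field is then smooth by ellipticity, and static magnetic in the temporal gauge.

*Case $c\ne0$.* If $F$ vanishes on $\Gamma$, then $F=0$ everywhere by Lemma 8.2(ii) below, and we are done. Otherwise, $F$ is a multiple of $c$ on $\Gamma$ and is nonzero somewhere. At such a point, the identity $0=D_t[c,F]=[c,[\Phi,F]]$ gives $[c,\Phi]=0$. Since $[c,\Phi]$ is parallel along $\Gamma$, it vanishes on all of $\Gamma$.

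Extend $c$ by $D_xc=0$. Then $Z=[c,F]$ and $\beta=(Dc,[c,\Phi])$ vanish on $\Gamma$ and satisfy, locally,
$$|(d+\delta_+)Z|+|\partial_x\beta|\lesssim|Z|+|\beta| .$$
Extend them by zero from either side and apply Lemma 8.2(ii). We find $Dc=0$ everywhere. So the connection is abelian, and $F$ is a time-independent Maxwell field of finite energy.

Its electric and magnetic parts are differentials of harmonic functions with finite Dirichlet integral. Integration by parts shows that their nonconstant spherical harmonics vanish. What remains is (1.4). ∎

*Proof of Theorem 1.1.* Let $m_n$ be the midpoint of $I_n$. Along a subsequence, $A^{m_n}\to B_0\in\Omega$.

Choose $B_1$ maximizing $p_+$ on $\mathcal H(B_0)$. Since $\mathcal H(B_1)\subset\mathcal H(B_0)$, (5.1) shows that for $B_1$ the function $\mathcal P$ tends to $p_+(B_1)$ uniformly in $t$. Proposition 5.1 therefore applies to $B_1$. Every element of $\mathcal H(B_1)$ then coincides with $B_1$ on $\{x>0\}$, up to gauge.

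Next choose $A_*$ maximizing $p_-$ on $\mathcal H(B_1)$. The same reasoning applies on $\{x<0\}$, so $A_*$ is stationary by Lemma 5.2.

Finally write $A_*=\lim_jB_0^{h_j}$. Since $|I_n|\to\infty$, a diagonal choice gives times $m_{n_j}+h_j\in I_{n_j}$, tending to infinity, along which $A$ converges to $A_*$. Strong convergence follows from Proposition 4.1. ∎

## 6. Proof of Theorem 1.2

Take $A_n\in\mathcal K$, times $t_n$ and scales $R_n\to\infty$. Pull $A_n$ back by $(t,x)\mapsto(t_n+R_nt,R_nx)$. By (4.1), a subsequence converges smoothly modulo gauge on compact sets. We call the limit a *blow-down*. It solves the Yang–Mills equations on $\{x>0\}$ with $\rho=x$, and satisfies $|D^lF|\le C_lx^{-2-l}$ for all $x>0$. The function $\mathcal P$ is scale invariant and passes to the limit.

**Lemma 6.1.** *A blow-down with $\mathcal P\le0$ everywhere is flat.*

*Proof.* Use (3.1) and (3.2) with $\rho=x$, and integrate over $t\ge0$, $x\ge a$, where $0<a<R$. This gives
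$$\int_R^\infty(k_-+Pw)(0,x)\,dx\le\int_0^\infty\frac{4a^2(Pw-k+j)(t,a)}{(t+a+R)^2}\,dt.$$
The functions $a^2j(\cdot,a)$ are bounded, and they equal $-\partial_t\big(a^2\int_a^\infty(k+Pw)dx\big)$. The expression in parentheses is $O(a)$. So they tend to zero weak-$*$ in $L^\infty$ as $a\to0$. By the definition of $\mathcal P$, the same is true of $a^2(Pw-k)(\cdot,a)-\mathcal P(\cdot,a)$.

The right side therefore has a nonpositive upper limit as $a\to0$. Since $R$ and the origin of time are arbitrary, $k_-=w=0$. Time reversal gives $k_+=0$. ∎

*Proof of Theorem 1.2.* Assume (1) and let $B\in\Omega$. The proof of Theorem 1.1 produces a stationary element of $\mathcal H(B)$ that maximizes $p_+$ there. By (5.1), $B$ satisfies $\limsup_x\sup_t\mathcal P\le\varepsilon$.

Let $\varepsilon_1=\varepsilon_1(0,E_0)$. If $\varepsilon\le\varepsilon_1$ is small enough, this upper bound implies $\liminf_x\inf_t\mathcal P\ge-\varepsilon_1$. Otherwise, letting $\varepsilon\to0$, we would obtain a blow-down with $\mathcal P\le0$ and $\mathcal P(0,1)\le-\varepsilon_1$, contrary to Lemma 6.1. Thus Proposition 5.1 applies to $B$ with $p=0$. It also applies at the other end, so $B$ is stationary by Lemma 5.2.

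For a stationary limit, (2.1) gives $\partial_x(w-\rho^2k)=-2\rho\rho'k$. Hence $w\ge p_\pm$ on $\pm x>0$, and
$$p_\pm\lesssim R\int_{R\le|x|\le2R}|F|^2\qquad\text{for all }R\ge1.$$
By weak lower semicontinuity, (2) implies (1) with $C\varepsilon$ in place of $\varepsilon$. Reducing $\varepsilon$ completes the proof. ∎

## 7. Linear theory near Coulomb fields

We now begin the proof of Proposition 5.1. A *Coulomb field of charge $p$* is the field (1.4) on $\{x>0\}$, with $\rho=x$ and $2\pi(q^2+n^2)=p$. There are finitely many for each $p$. A *box* is a set $\mathcal B(t_0,R)=\{|t-t_0|<R,\ R<x<2R\}$.

**Lemma 7.1.** *A blow-down with $\mathcal P\equiv p$ is a Coulomb field of charge $p$. Consequently, given $\eta>0$, the following holds if $\varepsilon_1$ in (5.2) is small enough. On every box with $R$ sufficiently large, $A$ is $\eta$-close in $C^3$ to a Coulomb field of charge $p$, after rescaling and a change of gauge.*

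*Proof.* For $\rho=x$, the last term in (3.3) vanishes, so $k_\pm=0$. Thus $F=\mathsf q\,x^{-2}dt\wedge dx+\mathsf m\,\mathrm{vol}_{S^2}$. The field equations say that $\mathsf q$ and $\mathsf m$ are parallel. The connection is therefore abelian and has the form (1.4), with $\mathcal P=w=2\pi(q^2+n^2)$. The second assertion follows by contradiction and compactness. ∎

### 7.1. The difference of two time translates

Let $A\in\mathcal K$ and choose a gauge with $A_x=0$. By (4.1), the $(t,\omega)$ derivatives of the coordinate components of $A$ grow at most like powers of $\log x$, locally uniformly in $t$. Since $\partial_xA_t=F_{xt}$, the component $A_t$ has a smooth limit as $x\to\infty$. We remove this limit by a gauge transformation independent of $x$.

Regard $\Phi=A_t$ as a section of the adjoint bundle. Commute $D_x\Phi=F_{xt}$ with $D_t$ and with angular derivatives, and integrate from infinity. For $x\geq1$ we have
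$$|D^l\Phi|\lesssim x^{-1-l},\qquad \partial_tA=\iota_{\partial_t}F+D\Phi,\qquad \partial_t=D_t-\mathrm{ad}\,\Phi.\tag{7.1}$$

For $h\in\mathbb R$ put
$$b=b_h=A^h-A,\qquad \psi=\psi_h=\rho\,(F^h-F),\qquad m_h(x)=\sup_{t,\omega}\big(x|b_t|+|b_\omega|\big).$$
Here and below, angular components $b_\omega$ and derivatives $D_\omega$ are measured on the unit sphere. Thus $m_h\sim\sup x|b|$. By (7.1), for each fixed $h$,
$$|D^lb|+|D^l\psi|\le C_{h,l}\,x^{-2-l}.\tag{7.2}$$
Where $m_h\le1$, we also have $|\psi|+x|D\psi|\le C/x$, with $C$ independent of $h$.

The curvature satisfies $D^\mu D_\mu F=F\cdot F+\mathrm{Rm}\cdot F$. Subtract the equations for $F^h$ and $F$. With $\operatorname{div}b=D^\mu b_\mu$, we obtain the system
$$b_x=0,\qquad \partial_xb_\mu=\rho^{-1}\psi_{x\mu},\qquad L\psi=\mathcal C_1\psi+\mathcal C_2b+x\,\mathcal C_3\operatorname{div}b,\tag{7.3}$$
where the transport equation is written in coordinate components, and
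$$L=\rho^2(D_x^2-D_t^2)+\Delta .$$
Here $\Delta$ is the Laplacian of $D$ on the unit sphere. The coefficients are built from $\rho^2F$, $\rho^2F^h$, $\rho^3(DF)^h$, $\rho b$ and the metric. They and $xD_x\mathcal C_3$ are uniformly bounded where $m_h\le1$.

The *model system* is (7.3) with $\rho=x$, and with the coefficients evaluated when $A$ and $A^h$ are the same Coulomb field. It is invariant under time translations, dilations and rotations.

Define
$$[v](x)=\sup_{t_0}\Big(x^{-2}\int_{\mathcal B(t_0,x)}|v|^2\,dt\,dx'\,d\omega\Big)^{1/2},\qquad \|v\|_{\sigma,R}=\sup_{x\ge R}\,(x/R)^\sigma[v](x).$$
Then $[\int_x^\infty v\,dx'](x)\lesssim x\sum_{i\ge0}2^{3i/2}[v](2^ix)$. Apply this to the transport equations for $b_t$, $b_\omega$, $D_tb_t$ and $D_\omega b_\omega$. For $\sigma>3/2$ it gives
$$\|b\|_{\sigma,R}\lesssim\|\psi\|_{\sigma,R},\qquad \|xDb\|_{\sigma,R}+\|x^2D_x\operatorname{div}b\|_{\sigma,R}\lesssim\|\psi\|_{\sigma,R}+\|xD\psi\|_{\sigma,R}.\tag{7.4}$$

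### 7.2. Gain of a derivative and a Liouville theorem

**Lemma 7.2.** *Let $\sigma,\sigma'>3/2$ and $R\ge1$. Consider either $(b_h,\psi_h)$ with $m_h\le1$ on $x\ge R$, or a smooth solution of the model system in which $b$ is obtained by integration from infinity. Then*
$$\|xD\psi\|^2_{(\sigma+\sigma')/2,\,2R}\lesssim\|\psi\|_{\sigma,R}\big(\|\psi\|_{\sigma',R}+\|xD\psi\|_{\sigma',R}\big).$$

*Proof.* Take $f$ from (2.3), with $x_0\ge2R$. Pair $-\rho^{-2}L\psi$ with
$$fD_x\psi+\Big(\frac{f_x}2-\frac{c_0f}{2x}\Big)\psi$$
and integrate by parts with respect to $dt\,dx\,d\omega$. By (2.4), the terms quadratic in $D\psi$ are at least $\int\frac{c_0f}{4x}|D\psi|^2$. The other terms on this side contain an undifferentiated factor $\psi$.

On the right side of (7.3), integrate the product of $\operatorname{div}b$ and $fD_x\psi$ by parts in $x$. Every error is now a product of one of $\psi$, $b$ with one of $\psi$, $xD\psi$, $x\operatorname{div}b$, $x^2D_x\operatorname{div}b$. Its weight is $O(x^{-5/2}\langle(t-t_0)/x\rangle^{-2})$. Sum over boxes and use (7.4). ∎

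**Lemma 7.3.** *For each $p$ there is a countable set $\mathcal S_p$ with the following property. Let $\sigma>3/2$, $\sigma\notin\mathcal S_p$. A solution of a model system of charge $p$ with*
$$[\psi]+[xD\psi]+[b]+[xDb]\lesssim x^{-\sigma}\qquad\text{for all }x>0$$
*vanishes.*

*Proof.* Project onto an isotypic component of the rotation group. This is a finite dimensional space of sections over $S^2$. In orthonormal frames, the vector $Y=(x\partial_t\psi,x\partial_x\psi,\psi,b,x\partial_tb)$ then solves
$$\partial_xY=\mathsf S\,\partial_tY+x^{-1}\mathsf MY.\tag{7.5}$$
Here $\mathsf M$ is a constant matrix, and $\mathsf S$ exchanges the first two entries and annihilates the others.

Let $\zeta$ be a function of time with $\hat\zeta\in C_c^\infty(\mathbb R\setminus\{0\})$. Then $\zeta*(b,\psi)$ is a smooth solution. Also $\zeta*\psi=\partial_t(\zeta_1*\psi)$, with $\zeta_1$ of the same type.

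Suppose that $[\zeta*\psi]$ and $[xD(\zeta*\psi)]$ are $O(x^{-\sigma'})$ at infinity for all such $\zeta$. The last identity gives $[\zeta*\psi]=O(x^{-\sigma'-1})$. Lemma 7.2 then gives $[xD(\zeta*\psi)]=O(x^{-\sigma'-1/2})$. By induction and (7.4), $\zeta*Y$ decays faster than every power of $x$.

On the other hand, (7.5) is symmetric hyperbolic with $x$ as the evolution variable. So $x^C\int_{|t-t_0|<x}|\zeta*Y|^2dt$ is nondecreasing in $x$ for large $C$. Hence $\zeta*Y=0$.

It follows that $Y$ has time spectrum in $\{0\}$. Being uniformly locally square integrable in $t$, it is independent of $t$. Now $x\partial_xY=\mathsf MY$. The bound on all of $(0,\infty)$ forces $Y=0$, unless $-\sigma$ is the real part of an eigenvalue of $\mathsf M$. There are only countably many matrices $\mathsf M$. ∎

The next estimate is uniform in $h$, which is what the induction below requires.

**Lemma 7.4.** *Let $\sigma>3/2$, $\sigma\notin\mathcal S_p$. There are $\kappa_\sigma\in(0,1)$ and $C_\sigma$, independent of $A\in\mathcal K$ and of $h$, with the following property. Suppose that $R\ge1/\kappa_\sigma$, that $|\mathcal P-p|\le\kappa_\sigma$ and $m_h\le\kappa_\sigma$ on $x\ge R$, and that $\|\psi\|_{\sigma,R}+\|xD\psi\|_{\sigma,R}<\infty$. Then $\|\psi\|_{\sigma,R}\le C_\sigma/R$.*

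*Proof.* Lemma 7.2 and the uniform bound on $[R,4R]$ give $\|xD\psi\|_{\sigma,R}\lesssim\|\psi\|_{\sigma,R}+1/R$.

Suppose the lemma fails. Then there is a sequence with $\kappa_n\to0$ and $R_n\|\psi_n\|_{\sigma,R_n}\to\infty$. Choose boxes $\mathcal B(t_n,x_n)$ on which at least half of the norm is attained. Since $|\psi_n|\le C/x$, we have $x_n/R_n\to\infty$. Rescale these boxes to $\mathcal B(0,1)$, and divide $(b_n,\psi_n)$ by the $L^2$ norm of $\psi_n$ there.

By Lemma 7.1, the rescaled $A_n$ converge to a Coulomb field along a subsequence. Since $m_{h_n}\le\kappa_n$, their translates converge to the same field. By (4.1), the coefficients of (7.3) then converge locally uniformly to those of the model system.

The normalized pairs are bounded in $H^1_{\rm loc}$, by the first line of the proof and (7.4). By Rellich's theorem they have a nonzero limit. This limit satisfies the hypotheses of Lemma 7.3, which is a contradiction. ∎

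### 7.3. Decay to infinite order

**Proposition 7.5.** *Assume (5.2) with $\varepsilon_1$ small. Then $\mathcal P\to p_+(A)$ uniformly in $t$. For each $h$, the quantities $\psi,D\psi,b,Db$ decay faster than every power of $x$, uniformly in $t$.*

*Proof. Step 1: smallness for all $h$.* Fix $\sigma\in(3/2,2)\setminus\mathcal S_p$ and write $\kappa=\kappa_\sigma$. The norms in Lemma 7.4 are finite by (7.2).

Suppose that the lemma applies on $x\ge R$. Interpolate its conclusion with the Lipschitz bound on $\psi$ in four dimensions. This gives $x|\psi|\lesssim(R/x)^{(\sigma-1)/3}$. After integrating the transport equation, we get
$$x|\psi|+m_h(x)\le C_1(R/x)^{1/6}\qquad\text{for }x\ge R.\tag{7.6}$$
Fix $K$ with $C_1K^{-1/6}\le\kappa/4$.

By Lemma 7.1, $x|F_{x\omega}|+x|\partial_x(x^2F_{xt})|\lesssim\eta$ for $x\ge R_0$, where $R_0$ is large. Moreover,
$$\partial_xA_\omega=F_{x\omega},\qquad \partial_x(xA_t)=-\int_x^\infty \frac{\partial_{x'}(x'^2F_{xt})}{x'}\,dx' .$$
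Thus $|m_h(x)-m_h(x')|\le C\eta|\log(x/x')|$ for $x,x'\ge R_0$, uniformly in $h$. Choose $\eta$, and then $\varepsilon_1<\kappa$, so that $C\eta\log K\le\kappa/4$. Increase $R_0$ so that $R_0\geq1/\kappa$ and $|\mathcal P-p|\le\kappa$ on $x\ge R_0$.

Suppose $m_h$ reaches the value $\kappa$ on $[R_0,\infty)$. Since $m_h\to0$ at infinity, there is a last point $R$ where it does so. Then (7.6) gives $m_h(R)\le m_h(KR)+\kappa/4\le\kappa/2$, a contradiction.

Hence Lemma 7.4 and (7.6) hold with $R=R_0$ for every $h$. In particular, $\mathcal P(t+h,x)-\mathcal P(t,x)\to0$ as $x\to\infty$, uniformly in $t$ and $h$. This is the first assertion. From now on we take $p=p_+(A)$.

*Step 2: induction on the rate.* Suppose $\sup_h[\psi_h]\lesssim x^{-\sigma}$ for large $x$. View $h\mapsto\psi_h$ as a function on $\mathbb R$ with values in $L^2$ of a box. By (7.1), its $l$-th derivative is $O(x^{-1-l})$. The Landau–Kolmogorov inequality gives
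$$[\rho\,\partial_tF]\lesssim x^{-\sigma-1+(\sigma-1)/l}.$$
Take $l$ large and interpolate with the bounds on all covariant derivatives of $\partial_tF$. This yields
$$|\rho\,\partial_tF|+x|D(\rho\,\partial_tF)|\lesssim x^{-\sigma-3/4}.$$
Integrating in time, we get $|\psi_h|+x|D\psi_h|\le C_hx^{-\sigma-3/4}$.

Choose $\sigma'\in(\sigma+\frac12,\sigma+\frac34)\setminus\mathcal S_p$. By Step 1, Lemma 7.4 applies with exponent $\sigma'$ and with $R$ independent of $h$. It gives $\sup_h[\psi_h]\lesssim x^{-\sigma'}$. Induction proves the decay of $\psi$ and $D\psi$. The transport equation gives that of $b$ and $Db$. ∎

## 8. Unique continuation

### 8.1. A Carleman estimate at infinity

Let $A$ be as in Proposition 7.5. Since $\mathcal P$ converges uniformly, Lemma 7.1 now applies with every $\eta>0$. Define $s$ by $ds=dx/\rho$. Then $\rho\sim e^s$ at infinity, and
$$L=D_s^2-\rho'D_s-\rho^2D_t^2+\Delta .$$
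Choose a smooth function $\Theta$ with $0\le\Theta'\le\frac35$ and $|\Theta''|\le\eta$, such that $\Theta=0$ on $[0,1/\eta]$ and $\Theta'=\frac35$ near infinity. For an integer $N$ set
$$\varphi=(N+\tfrac15)s-\Theta\big(\tfrac12\log(1+t^2e^{-2s})\big).$$
Then
$$N+\tfrac15\le\varphi_s\le N+\tfrac45,\qquad|\varphi_{ss}|\lesssim\eta,\qquad|\rho\varphi_t|+|\rho^2\varphi_{tt}|\lesssim1 .$$
For fixed $s$ we have $e^{2\varphi}=O(|t|^{-6/5})$, which is integrable in time.

**Lemma 8.1.** *For $\eta$ small and $s_0,N$ large, every smooth $v$ compactly supported in $\{s>s_0\}$ satisfies*
$$N\|e^\varphi v\|+\|e^\varphi\rho Dv\|\le C\|e^\varphi Lv\|.$$
*The norms are those of $L^2(dt\,ds\,d\omega)$. Both $C$ and $s_0$ are independent of $N$.*

*Proof.* Put $u=e^\varphi v$ and $\mu=\varphi_s(\varphi_s+1)$, and let
$$G=D_s^2u-(2\varphi_s+1)D_su-\rho^2D_t^2u+(\mu+\Delta)u .$$
Write $U=\|u\|$, $X=\|D_su\|$, $Z=\|\rho D_tu\|$ and $W=\|D_\omega u\|$. We have $\|G-e^\varphi Lv\|\lesssim Z+U+e^{-s_0}(X+NU)$. So it suffices to prove
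$$NU+NX+N^{1/2}Z+W\lesssim\|G\|.\tag{8.1}$$

Pairing $G$ with $u$ gives $W\lesssim Z+NU+\|G\|/N$.

Next pair $G$ with $D_su$. The curvature of $D$ is $O(1)$ in the $(\partial_s,\rho\partial_t)$ plane. It is $O(\eta)$ in planes that mix one of these directions with an angular one. Also $\partial_s\rho^2=2\rho'\rho^2$ and $\mu_s=O(\eta N)$. Hence
$$NX^2+Z^2\lesssim\|G\|X+ZU+\eta NU^2+\eta WU .$$
Together with the bound on $W$, this yields
$$NX^2+Z^2\lesssim\|G\|^2/N+(1+\eta N)U^2.\tag{8.2}$$

Finally we use the spectral gap. For a Coulomb field on flat space, the eigenvalues of $-\Delta$ have the form $l(l+1)$ or $l(l+1)-n^2$, with $l$ an integer. These are the eigenvalues of ordinary and monopole spherical harmonics. By min-max, their square roots move by $O(\eta)$ when we pass to $A$. Since $\varphi_s$ stays at distance at least $1/5$ from the integers, $|\mu+\Delta|\ge cN$ on each sphere.

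Let $J=\operatorname{sgn}(\mu+\Delta)$. This operator does not change when $\mu$ moves within the gap. The commutators $[D_s,\Delta]$ and $[\rho D_t,\Delta]$ are first order operators with bounded coefficients. The resolvent formula along the line $\mu+i\mathbb R$ therefore gives
$$\|[D_s,J]\|+\|[\rho D_t,J]\|\lesssim\int_{\mathbb R}\frac{N+|y|^{1/2}}{(N+|y|)^2}\,dy\lesssim1 .$$
Pairing $G$ with $Ju$ now gives
$$NU^2\lesssim\|G\|U+X^2+Z^2+U^2+NXU .$$
By (8.2), $NU^2\lesssim\|G\|^2/N+(1+\eta N)U^2$. For $\eta$ small and $N$ large, this proves $NU\lesssim\|G\|$. The rest of (8.1) follows. ∎

### 8.2. Continuation across spheres

We use the following consequence of classical Carleman estimates.

**Lemma 8.2.** *Let $u,\beta$ be defined near a point of $\{x=x_1\}$ and vanish on one side of this hypersurface. They vanish near the point in each of the following cases.*

*(i) $x_1>0$, the side is $\{x>x_1\}$, $u$ and $\beta$ are smooth, and $|\Box_gu|+|\partial_x\beta|\lesssim|u|+|\partial u|+|\beta|$.*

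*(ii) $u$ is a form of class $H^1$, $\beta$ is continuous, and $|(d+\delta_+)u|+|\partial_x\beta|\lesssim|u|+|\beta|$.*

*Proof.* In case (i) the hypersurface is noncharacteristic. Its nonzero tangent null vectors satisfy $\nabla^2x(\xi,\xi)=(\rho'/\rho)|\xi_\omega|^2>0$. It is thus strongly pseudoconvex.

By [16, Chapter 28], there is a weight $\phi$ that increases transversally into the side where $u$ vanishes, and whose restriction to the other closed side has a strict maximum at the given point. For large $\tau$ and $v$ supported near the point,
$$\tau^{3/2}\|e^{\tau\phi}v\|+\tau^{1/2}\|e^{\tau\phi}\partial v\|\lesssim\|e^{\tau\phi}\Box_gv\| .$$
In case (ii), such a weight exists for either side, with the elliptic estimate $\tau^{1/2}\|e^{\tau\phi}v\|\lesssim\|e^{\tau\phi}(d+\delta_+)v\|$. This is the estimate for the Laplacian shifted by one derivative; compare [8, Chapter 8].

Since $\partial_x\phi\neq0$, integration by parts also gives $\tau\|e^{\tau\phi}v\|\lesssim\|e^{\tau\phi}\partial_xv\|$. Apply these estimates to cutoffs of $u$ and $\beta$, add them, absorb the lower order terms, and let $\tau\to\infty$. ∎

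### 8.3. End of the proof of Proposition 5.1

Fix $h$. Since $\varphi_s\ge N$, the transport equations give, on $s\ge s_0$,
$$\|e^\varphi b\|+\|e^\varphi\rho\operatorname{div}b\|\lesssim N^{-1}\big(\|e^\varphi\psi\|+\|e^\varphi\rho D\psi\|\big).$$
All these norms are finite, by Proposition 7.5 and the integrability of $e^{2\varphi}$ in time.

By approximation, Lemma 8.1 applies to $\chi(s)\psi$, where $\chi$ rises from $0$ to $1$ on $[s_0,s_0+1]$. For large $N$ we absorb the right side of (7.3), and obtain
$$\|e^\varphi\psi\|_{L^2(s>s_0+1)}\le Ce^{(N+1/5)(s_0+1)},$$
with $C$ independent of $N$. Letting $N\to\infty$ shows that $\psi=0$, and hence $b=0$, for $s>s_0+1$.

Let $x_1\ge0$ be the least number such that $b$ and $\psi$ vanish on $\{x>x_1\}$. Suppose $x_1>0$. Apply Lemma 8.2(i) with $u=\psi$ and $\beta=(b,\partial_{t,\omega}b)$. The size of the neighbourhood it provides depends only on the metric, which is invariant under time translations and rotations. So $b$ and $\psi$ vanish on a strictly larger set of the same form, a contradiction.

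Thus $A^h=A$ on $\{x>0\}$ for every $h$. Together with (7.1), this proves Proposition 5.1 and completes the proofs of Theorems 1.1 and 1.2. ∎

## References

[1] I. Acevedo, C. Muñoz, *Kink dynamics for the Yang-Mills field in an extremal Reissner-Nordström black hole*, arXiv:2501.12790.

[2] S. Alexakis, A. Ionescu, S. Klainerman, *Hawking's local rigidity theorem without analyticity*, Geom. Funct. Anal. 20 (2010).

[3] S. Alexakis, V. Schlue, *Non-existence of time-periodic vacuum spacetimes*, J. Differential Geom. 108 (2018).

[4] S. Alexakis, V. Schlue, A. Shao, *Unique continuation from infinity for linear waves*, Adv. Math. 286 (2016).

[5] H. Bahouri, J.-Y. Chemin, *Équations d'ondes quasilinéaires et estimations de Strichartz*, Amer. J. Math. 121 (1999).

[6] P. Bizoń, M. Kahl, *A Yang–Mills field on the extremal Reissner–Nordström black hole*, Class. Quantum Grav. 33 (2016).

[7] P. Bizoń, A. Rostworowski, A. Zenginoğlu, *Saddle-point dynamics of a Yang–Mills field on the exterior Schwarzschild spacetime*, Class. Quantum Grav. 27 (2010).

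[8] B. Booß-Bavnbek, K. Wojciechowski, *Elliptic Boundary Problems for Dirac Operators*, Birkhäuser, 1993.

[9] P. Chruściel, J. Shatah, *Global existence of solutions of the Yang–Mills equations on globally hyperbolic four dimensional Lorentzian manifolds*, Asian J. Math. 1 (1997).

[10] P. Constantin, W. E, E. Titi, *Onsager's conjecture on the energy conservation for solutions of Euler's equation*, Comm. Math. Phys. 165 (1994).

[11] M. Dafermos, I. Rodnianski, *A new physical-space approach to decay for the wave equation with applications to black hole spacetimes*, XVIth International Congress on Mathematical Physics, 2010.

[12] T. Duyckaerts, H. Jia, C. Kenig, F. Merle, *Soliton resolution along a sequence of times for the focusing energy critical wave equation*, Geom. Funct. Anal. 27 (2017).

[13] S. Ghanem, D. Häfner, *The decay of the SU(2) Yang–Mills fields on the Schwarzschild black hole for spherically symmetric small energy initial data*, arXiv:1604.04477.

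[14] R. Glassey, W. Strauss, *Decay of classical Yang–Mills fields*, Comm. Math. Phys. 65 (1979).

[15] D. Häfner, C. Huneau, *Instability of infinitely many stationary solutions of the SU(2) Yang–Mills fields on the exterior of the Schwarzschild black hole*, arXiv:1612.06596.

[16] L. Hörmander, *The Analysis of Linear Partial Differential Operators IV*, Springer, 1985.

[17] D. Jerison, C. Kenig, *Unique continuation and absence of positive eigenvalues for Schrödinger operators*, Ann. of Math. 121 (1985).

[18] S. Klainerman, M. Machedon, *Finite energy solutions of the Yang–Mills equations in $\mathbb R^{3+1}$*, Ann. of Math. 142 (1995).

[19] G. Mockenhaupt, A. Seeger, C. Sogge, *Local smoothing of Fourier integral operators and Carleson–Sjölin estimates*, J. Amer. Math. Soc. 6 (1993).

[20] C. Rodriguez, *Soliton resolution for equivariant wave maps on a wormhole*, Comm. Math. Phys. 359 (2018).

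[21] L. Simon, *Asymptotics for a class of non-linear evolution equations, with applications to geometric problems*, Ann. of Math. 118 (1983).

[22] K. Uhlenbeck, *Connections with $L^p$ bounds on curvature*, Comm. Math. Phys. 83 (1982).
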